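# Optimal Temperature Programming for the Self-Assembly of Arbitrary Shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which shapes one tile set can be programmed to build by changing the temperature, and how many changes this takes. We give a single tile set, with a single seed and temperatures at most 38, that uniquely assembles every finite shape without a bridge, with no scaling. It therefore assembles every shape at every scale factor $c\ge2$, and 2 is the least scale at which this is possible. A shape $X$ of height $h$ takes $O(K(X^c)+h/c)$ temperatures at scale $c$, where $K$ is Kolmogorov complexity. We further show that the second term is necessary: there are $N\times N$ shapes of complexity $O(\log N)$ for which every fixed tile set needs $\Omega(N/c)$ temperatures. These bounds determine, up to constant factors, the worst-case tradeoff among description length, scale and temperature complexity. In particular, constant scale and Kolmogorov-optimal temperature sequences, previously achieved separately, cannot be achieved together.

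## 1 Introduction

In self-assembly, a structure is specified by the binding rules of its parts. Winfree's tile assembly model [13, 10] makes this precise. Square tiles join a growing seed whenever their glues bind with a total strength that reaches a threshold, the temperature. At a fixed temperature, each new target needs a new tile set.

The multiple temperature model of Aggarwal et al. [1] lets the threshold change, so that heating can break off weakly held pieces. Kao and Schweller [6] showed that the sequence of temperatures can then serve as the program: one tile set builds essentially any $n\times n$ square from $O(\log n)$ temperatures. They asked whether one tile set can build any shape from a sequence that encodes a compact description of it.

Summers [12] proved that no tile set builds every shape at scale 1, and gave two constructions for scaled shapes. The first uses $O(K(X))$ temperatures. Like the construction of Soloveichik and Winfree [11] on which it rests, it has a scale factor that grows with the running time of the program for $X$. The second has scale 22, but uses $O(|X|)$ temperatures however simple $X$ is. Patitz and Rogers [9] recently obtained results at the same two ends of the spectrum in a model with blocked tiles. This left open the least possible scale, the region between the two ends, and whether their merits can be combined. The last might be expected, since Kolmogorov-optimal tile complexity is attainable at logarithmic scale with enzymes [4] and at constant scale with repulsive glues [7].

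In this paper we settle all three questions. In the table, $h$ is the height of the shape, and every row concerns a fixed tile set.

| | Shapes | Scale | Temperatures |
|---|---|---|---|
| [6] | $n\times n$ squares | 1 | $O(\log n)$ |
| [12] | all | grows with running time | $O(K(X))$ |
| [12] | all | 22 | $O(\lvert X\rvert)$ |
| Theorem 1(a) | all bridgeless | 1 | $O(K(X)+h)$ |
| Theorem 1(b) | all | any $c\ge2$ | $O(K(X^c)+h/c)$ |
| Theorem 2 | some $N\times N$, with $K=O(\log N)$ | any $c$ | $\Omega(N/c)$ |

Since $K(X)+h=O(|X|)$, our bound at scale 2 is never worse than the earlier bound at scale 22. For simple shapes that fill a constant fraction of a square it is $O(\sqrt{|X|})$.

Our construction keeps the computation outside the shape. The program is written once onto a removable tape. In each of a series of identical thermal cycles, a scaffold runs the program, directs the placement of the next rows of the shape, and melts away. The lower bound shows that such repetition is unavoidable, because the information that enters a region in one phase is only proportional to its perimeter.

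Several ingredients come from earlier work. Our tape is a variant of the bit-flip gadget of [6]. Removable supporting material appears in [1], and as casts in [4]. The scaffold uses standard zig-zag computation [10, 3]. The lower bound is related to the window movie lemma [8], and its use of planarity to avoid a factorial count has precedents in [5, 2].

**Paper Layout:** Section 2 defines the model and states the results. Section 3 develops the tape and the scaffold. Section 4 builds bridgeless shapes, and Section 5 shortens the sequence for scaled shapes. Section 6 proves the lower bound. Section 7 lists open problems.

## 2 Basics and Main Results

### 2.1 Definitions

A *glue* is a label with a nonnegative integer strength. The null glue has strength 0. A *tile type* assigns a glue to each side of a unit square. An *assembly* places tiles on finitely many cells of $\mathbb Z^2$, and a *subassembly* is its restriction to some of these cells. Adjacent tiles form a *bond* if their abutting glues are equal. A *cut* divides an assembly into two nonempty parts, and its strength is the total strength of the bonds between them. An assembly is *$\tau$-stable* if every cut has strength at least $\tau$.

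A *shape* is a finite nonempty set of cells with connected adjacency graph, taken up to translation. It is *bridgeless* if this graph stays connected when any one edge is deleted. The shape $X^c$ replaces each cell of $X$ by a $c\times c$ *block*, and is bridgeless for every $c\ge2$. We write $h(X)$ for the number of rows of $X$. We write $K(X)\ge1$ for the length of a shortest program that lists $X$ on a fixed universal machine.

### 2.2 The Multiple Temperature Model

We use the model of [1, 6]. A system consists of a tile set, a seed tile and a sequence $\langle\tau_1,\dots,\tau_k\rangle$ of positive integers. Its *temperature complexity* is $k$. A run starts from the seed alone and has $k$ phases. In phase $i$, two kinds of move may occur in any order.

- A tile may *attach* at an empty cell if its bonds there total at least $\tau_i$.
- If a cut has strength less than $\tau_i$, the part without the seed may be *removed*.

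The phase ends when no move is possible. The system *uniquely assembles* $Y$ if all phases end in every run, and all runs finish with the same assembly, of shape $Y$.

### 2.3 Main Results

**Theorem 1.** *There is a tile set $T$ with a fixed seed that, using temperatures at most 38, uniquely assembles*

*(a) every bridgeless shape $Y$, with temperature complexity $O(K(Y)+h(Y))$;*

*(b) $X^c$ for every shape $X$ and every $c\ge2$, with temperature complexity $O(K(X^c)+h(X)/c)$.*

By Summers's impossibility theorem [12], neither "bridgeless" nor "$c\ge2$" can be dropped.

**Theorem 2.** *There are $\varepsilon>0$ and shapes $X_N$ $(N\ge4)$, computable from $N$ and with $N\times N$ bounding boxes, such that the following holds for every $c\ge1$. If a system with $t$ tile types, and with strengths and temperatures at most $R$, uniquely assembles $X_N^c$ in $k$ phases, then*
$$(t+k)\log(2tR)+kcN\log(2t)\ \ge\ \varepsilon N^2 .$$
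*For every fixed tile set, whatever temperatures it uses, $k=\Omega(N/c)$.*

**Corollary 1.**

*(a) Let $c\ge2$, $N\ge4$ and $C\log(cN)\le\kappa\le N^2$, where $C$ is a sufficiently large constant. Consider the shapes $X$ that fit in an $N\times N$ square and have $K(X^c)\le\kappa$. The worst-case temperature complexity of $X^c$ is $O(\kappa+N/c)$ for $T$, and $\Omega(\kappa+N/c)$ for every fixed tile set.*

*(b) $T$ assembles every $X$ with $O(K(X))$ temperatures at scale $\max(2,\lceil h(X)/K(X)\rceil)$. Any fixed tile set that assembles the shapes $X_N$ with $O(K(X_N))$ temperatures needs scale $\Omega(N/K(X_N))$, which is $\Omega(N/\log N)$.*

## 3 Programming a Scaffold with Temperature Change

### 3.1 Heating and Cooling

We use three elementary facts.

- **(F1)** The union of two $\tau$-stable subassemblies is $\tau$-stable if they share a tile or are joined by bonds totalling at least $\tau$.
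- **(F2)** If the bonds of strength at least $g$ form a connected, bridgeless spanning graph, the assembly is $2g$-stable.
- **(F3)** A cut of strength less than $\tau$ never splits a $\tau$-stable subassembly.

By (F1), a phase at temperature $\tau$ that starts from a $\tau$-stable assembly has no removals. Also by (F1), every assembly containing the seed has a largest $\tau$-stable subassembly containing the seed, which we call its *$\tau$-core*. By (F3), every sequence of removals that cannot be continued ends at the core. So we may identify the core by exhibiting one such sequence.

The next lemma rules out attachments while a structure melts. Call a non-null glue *idle* if it faces an occupied cell and forms no bond.

**Lemma 1.** *Suppose no tile can attach to $\alpha$ at temperature $\tau$. Suppose also that each idle glue of $\alpha$ either lies between two tiles of a $\tau$-stable subassembly, or cannot take part in any attachment at temperature $\tau$ to a subassembly of $\alpha$. Then a phase at temperature $\tau$ that starts from $\alpha$ consists of removals and ends at the $\tau$-core.*

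*Proof.* Consider the first attachment, at a cell $p$. This cell is occupied in $\alpha$, since otherwise the same tile could attach to $\alpha$. So $p$ was vacated along a cut of strength less than $\tau$, and its present neighbors were on the other side of that cut. By (F3), none of them shows $p$ an idle glue of the first kind. Idle glues of the second kind are not used. Hence every glue used formed a bond across that cut, and these bonds total less than $\tau$, a contradiction. ∎

Most of our glues carry an arrow as part of their label. A side of a tile is an *input* if its arrow points into the tile, and an *output* if it points out. A *generic* glue, such as $\uparrow_{19}$, is labeled only by its arrow and its strength.

### 3.2 Writing Bits on a Removable Tape

The seed $s$ sits at $(1,1)$. It and the tape tiles are listed below. Subscripts on glues are strengths, and a dash is the null glue.

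| Tile | North | East | South | West |
|---|---|---|---|---|
| $s$ | $\uparrow_{19}$ | $\rightarrow_{19}$ | – | $\ell_{30}$ |
| $H_1$ | $\uparrow_{16}$ | $\ell_{30}$ | $i_{38}$ | $j_{38}$ |
| $H_0$ | $i_{38}$ | $\rightarrow_{16}$ | $\downarrow_{16}$ | – |
| $H_2$ | $\mathrm{end}_{10}$ | $j_{38}$ | – | $a_{38}$ |
| $A_1$ | $\mathrm{skip}_{10}$ | $a_{38}$ | $b_{38}$ | $p_{29}$ |
| $A_2$ | $b_{38}$ | $e_{12}$ | $g_{38}$ | $d_{26}$ |
| $A_3$ | $g_{38}$ | – | – | $f_{12}$ |
| $P$ | $\mathrm{skip}_{10}$ | $p_{29}$ | – | $q_{27}$ |
| $P^*$ | $\mathrm{skip}_{10}$ | – | $r_{38}$ | $o_{38}$ |
| $Q$ | $\mathrm{start}_{21}$ | $q_{27}$ | – | – |
| $Z_0$ | $\mathrm{zero}_{10}$ | – | $z_{28}$ | $a_{38}$ |
| $Z_1$ | $\mathrm{one}_{10}$ | $o_{38}$ | – | $a_{38}$ |
| $C_1$ | $r_{38}$ | $d_{26}$ | $u_{38}$ | $v_{38}$ |
| $C_2$ | $z_{28}$ | $v_{38}$ | – | $e_{12}$ |
| $C_3$ | $u_{38}$ | $f_{12}$ | – | – |

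The tape consists of the *hub* $H_0,H_1,H_2$ and a row of three-column units that grows west. It *holds* a string if it has one finished unit for each bit, followed by one open unit. Here is a tape holding one bit $b$.

```
            open unit     finished unit     hub    seed
  y =  1    Q   P   A1    Zb  P|P*  A1     H2  H1   s
  y =  0    C2  C1  A2    C2  C1    A2         H0
  y = -1        C3  A3        C3    A3
  x =      -7  -6  -5    -4  -3    -2      -1   0   1
```

**Lemma 2.** *From the seed, $\langle27,26\rangle$ builds the tape holding the empty string. Given a tape holding a string, $\langle28,27,26\rangle$ appends a 0 and $\langle30,27,26\rangle$ appends a 1. A tape holding a string is 26-stable. The single temperature 30 turns it into a* closed *tape, which is 38-stable. The tape is joined to the seed only by $\ell_{30}$.*

*Proof.* Call the tape without its $P$ and $Q$ tiles the body. It is 38-stable, as we see by applying (F1) from east to west. The hub, each $A$-triple and each $C$-triple are held together by bonds of strength 38. A $C$-triple binds to its $A$-triple with strength $26+12$. Each $P^*$ and each $Z_1$ binds to the preceding part of the body with strength 38. Every $A$-triple binds with strength 38 to the tile $H_2$, $Z_0$ or $Z_1$ before it. A tile $Z_0$ and the following $A$-triple together bind to $C_2$ with strength $28+12$.

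Outside the body, each $P$ is held with strength 29 and $Q$ with strength 27. The glues $e$ and $f$ are too weak to place a tile, and $r$ and $z$ are blocked as long as $P$ and $Q$ are present.

At temperature 28, only $Q$ is removed. Its cell then faces $q_{27}$ and $z_{28}$, so it receives $Z_0$. A new $A$-triple and a new $P$ follow.

At temperature 30, exactly $Q$ and all the tiles $P$ are removed. The last $P$ cannot leave before $Q$. A cell vacated by $P$ faces $p_{29}$ and $r_{38}$, so it receives $P^*$. The cell vacated by $Q$ can receive only $Z_1$, and does so once $P^*$ is beside it. A new $A$-triple follows, and growth stops. The tape now equals its body, and is the closed tape.

In either case, temperature 27 adds the new $P$ if it is missing, and then $Q$. Temperature 26 then adds the $C$-triple. Starting from the seed, these two phases act in the same way after the hub and the first $A$-triple have grown. ∎

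The lemma is unaffected by the partial shapes built later. They lie in $x\ge0$, show null glues to column $-1$, are 30-stable together with the seed and hub, and admit no attachment at temperature 26.

### 3.3 Delivering Computed Words with $O(1)$ Tiles

Fix a finite set of *instruction glues*, each of strength 4. A *delivery* consists of positive integers $w,m$ and two words $u^+,u^-$ indexed by $0,\dots,w$, whose letters are instruction glues or null. The arrows in $u^+$ point south and those in $u^-$ point north. The *box* of the delivery is $[0,w]\times[1-m,m]$.

**Lemma 3.** *Let $F$ be a partial computable map from bit strings to deliveries. There is a finite set of scaffold tiles that, at temperature 21 and on a tape holding a string $z$ in the domain of $F$, builds a unique finite scaffold with the following properties.*

1. *It avoids the box of $F(z)$. Its tiles at $(x,m+1)$ and $(x,-m)$ show $u^+_x$ and $u^-_x$ toward the box, for $0\le x\le w$.*
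2. *Each of its tiles attaches with strength exactly 21.*
3. *Its non-null glues, other than instruction glues, all form bonds within the scaffold or with the tape. They occur only on scaffold tiles and on the north side of the tape.*

*Proof.* The scaffold consists of five zig-zag *legs*.

```
   +-------+---------------------------+
   |       |      leg 2 (east)         |
   | leg 1 +-----------------+---------+
   |(north)|                 |         |
   |       +-----------------+         |
   |       |  leg 4 (west)   |  leg 3  |
   |       +-----------------+ (south) |
   +-tape--+      box        |         |
           +-----------------+         |
           |  leg 5 (west)   |         |
           +-----------------+---------+
```

A leg lays lines of tiles, called sweeps, in alternating directions. Each sweep rewrites the word of the previous sweep by a finite-state rule. A tile receives the state from its predecessor through a glue of strength 11, and a symbol from the previous sweep through a glue of strength 10. The first tile of a sweep, and a tile that lengthens the word, receive their information through one glue of strength 21.

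One side of the leg, its *wall*, is straight, and the word is lengthened only at the other side. Each sweep may *display* one glue on the wall. The first sweep of a leg reads the word shown by the tape or displayed by the preceding leg. That word has end markers, and the glue at one end has strength 21.

Call two consecutive sweeps a round. In one round a leg can simulate a Turing machine step, add or subtract 1 from a binary counter, and fetch two letters of a stored word. So it can display a stored word at one letter per sweep. Letters are fetched a round ahead, so the final sweep knows that it is final and has no outputs to a further sweep. Stored letters may stand for the null glue, which lets us pad a word to absorb any fixed delay.

Legs 2, 4 and 5 simply display the words given to them and stop. Leg 3 is given a word and a binary number $v$. It counts $v$ down to zero, one step per round, and then displays the word. The wall of leg 1 is in column $-1$ and faces east. The wall of leg 2 faces south. The wall of leg 3 faces west, from a column a fixed distance east of the box. The walls of legs 4 and 5 face the box.

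Leg 1 computes $F(z)$ and then prepares the following, none of which depends on its own running time.

- Words for legs 4 and 5 that make them display $u^+$ and $u^-$ in the correct columns and stop in column 0.
- An integer $r$ so large that height $r$ is well above the top of leg 4.
- A word for leg 3 that, displayed downward from height $2r+r_0$, starts legs 4 and 5 directly above and below the box. The constant $r_0$ is fixed below.
- A word for leg 2 that starts leg 3 in the correct column, complete except for the digits of $v$.

Meanwhile leg 1 counts its rounds on a separate track. When the preparation is finished, it freezes the counter at its current value $v$ and runs $r$ more rounds. It then displays the word for leg 2 with the digits of $v$ included. The wall of leg 2 is thus at height $2v+2r$ plus a fixed constant. Leg 3 descends $2v$ rows plus a fixed constant before displaying. So its display begins at height $2r+r_0$ for a constant $r_0$, as required. The legs occupy disjoint regions, as drawn.

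Give each leg its own glue labels, with arrows. Every tile type is determined by its inputs and needs all of them to reach strength 21. By induction on the run, every exposed glue of the scaffold is an output. Hence a cell can receive only its intended tile, and only after all of that tile's inputs are present. This gives uniqueness and properties 1–3. ∎

## 4 Building Arbitrary Bridgeless Shapes in $O(1)$ Tiles

Let $Y$ be bridgeless. If it is a single cell, the sequence $\langle38\rangle$ builds it. Otherwise, place $Y$ so that the lowest cell of its leftmost column is the seed's cell $(1,1)$. Then $(1,0)\notin Y$, and both $(2,1)$ and $(1,2)$ lie in $Y$.

We embed $Y$ in a larger *plate*, whose rows hang between two masts. The plate survives the temperature that melts the scaffold. At a still higher temperature, only $Y$ survives.

### 4.1 The Plate

The *level* of row $y$ is $y$ if $y\ge1$ and $1-y$ if $y\le0$. The *outer* side of a row is its north side if $y\ge1$ and its south side otherwise. The opposite side is its *inner* side. Let $n$ be the largest column and $m$ the largest level met by $Y$, and put $w=n+m+2$. The plate has the rows of levels $1,\dots,m$, and a row of level $\delta$ occupies columns $0,\dots,w+1-\delta$. Its cells other than $(0,0)$, $(0,1)$ and $(1,1)$ are called *printed*.

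An *overlap* is a maximal interval of columns in which two given adjacent rows both lie in $Y$. The *rungs* are the following vertical edges:

- all vertical edges in column 0 (the west mast);
- the inner edge of the easternmost cell of each row (the east mast);
- the first and last vertical edges of each overlap.

The rows of level $m$ keep their outer mast rungs as unmatched glues. If the edge from $(2,0)$ to $(2,1)$ is not a rung, we add it as a special edge, the *tie*.

Direct the horizontal edges east in level 1, and west in all other levels. Direct the rungs outward, except that edges between rows 0 and 1 point north. This graph is acyclic, and every printed cell has one or two incoming edges. Here is the plate for a $2\times2$ square, with the tie dotted.

```
  y =  2    o < Y < Y < o < o < o
            ^   ^   ^           ^
  y =  1    H - s > Y > o > o > o > o
            |       :               ^
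  y =  0    H > o > o > o > o > o > o
            v                   v
  y = -1    o < o < o < o < o < o
```

A printed cell is *free* if it has exactly one incoming edge and no outer rung. Edges at printed cells receive strengths as follows.

- A horizontal edge or rung has strength 19 if both ends lie in $Y$, and 16 otherwise. The tie has strength 1.
- As an exception, if a non-free cell has only one incoming edge, that edge has strength 20.
- A free cell has an instruction glue, of strength 4, on its outer side.

The inputs of a printed cell are its incoming edges and its instruction glue, if any. In every case,

$$\text{the inputs total at least 20, and no proper subset of them does.}\tag{$*$}$$

The scaffold can tell each free cell which tile to take. The other cells must learn this from a nearby free cell, which the next lemma provides.

**Lemma 4.** *Every printed cell $p$ is the end of a directed path of printed cells that starts at a free cell and has length at most 13.*

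*Proof.* A printed cell outside $Y$ is free unless it lies on a mast rung. The non-free cells of the east mast are within two steps of a free cell. No three consecutive cells of $Y$ all have outer rungs, because the middle one would be interior to an overlap. In row 0 every non-free cell has an outer rung, so three steps suffice there.

In any other row, walk back nine steps from $p$. We are done if we meet a free cell or the east mast. We are also done if we meet $(2,1)$, which is one step from row 0. Otherwise the nine cells behind $p$ are non-free cells of $Y$. Among any three consecutive ones, some cell has no outer rung and so has an inner rung. This gives at least three inner rungs, which cannot all belong to one overlap.

Hence, between two of these rungs, the adjacent inner row has a maximal interval of cells outside $Y$. These cells are free. Both cells flanking the interval have rungs to cells among our nine. Whichever way the inner row is directed, one flanking cell has its predecessor in the interval. This gives a path to $p$ of length at most 11. ∎

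### 4.2 The Tiles

Each printed cell has one distinguished input, its *key*. For a free cell this is the instruction glue. For any other cell it is the last edge of a shortest path as in Lemma 4, chosen by a fixed rule.

Edges that are not keys receive generic glues, and unused sides receive the null glue. This agrees with the glues of $s$, $H_0$ and $H_1$. The key of $p$ is labeled by its arrow, its strength and *the list of the other three glues of $p$*.

The list for $p$ mentions other keys only of cells one step farther from the free cells. So the labels are well defined, by induction from distance 13 down to 0. Their nesting depth is bounded, so only finitely many tile types arise over all shapes $Y$. These are the *plate tiles*. By construction, a plate tile is determined by its key.

For a program $\pi$, let $\hat\pi$ be $\pi$ with every bit doubled, followed by 01. Define $F(\hat\pi0^{i-1})$ by running $\pi$ to obtain $Y$ and forming its plate. The delivery has box $[0,w]\times[1-i,i]$, and its two words are the instruction glues of the rows of level $i$. The tile set consists of the seed, the tape tiles, the plate tiles and the scaffold tiles of Lemma 3 for this $F$. None of these depends on $Y$.

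### 4.3 Assembling the Shape

**Lemma 5.** *Suppose the assembly consists of the seed, the tape holding $\hat\pi0^{i-1}$, and the plate rows of level less than $i$. Then $\langle21,20,26\rangle$ adds the two rows of level $i$ and makes no other lasting change. The resulting part of the plate is 32-stable.*

*Proof.* We take the three phases in turn.

*Temperature 21.* The glues facing any empty cell of the box total at most 20. Indeed, a cell faces an inner rung or an *old* instruction glue left on the previous level, and possibly a new instruction glue. A new instruction glue meets a rung only at the east mast, where the total is $16+4$. For $i=1$, the cell $(1,0)$ faces $16+4$ and the cell $(2,1)$ faces 19. Also for $i=1$, outer glues of the seed and hub face scaffold cells. These match only plate tiles, which find no other support there. So exactly the scaffold of Lemma 3 grows.

*Temperature 20.* An old instruction glue matches only scaffold tiles, which find no other support in the box. Every other glue facing an empty cell of the box is an output. Suppose inductively that the run has been correct so far. A tile can then attach only through its inputs, and by $(*)$ it needs all of them, including its key. The key determines the tile. So each cell can receive only its intended tile, and only after its inputs are present. As the graph is acyclic, both rows are completed.

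*Temperature 26.* The rows of level 1 form a cycle through the seed and hub. Each later row is a path joined at both ends to the previous row. All these bonds have strength at least 16, so the plate is 32-stable by (F2). Together with the tape it is 26-stable.

Remove the scaffold tiles in reverse order of attachment. At its turn, each is held by its inputs and at most one instruction glue, with strength at most $21+4<26$. So the core is the plate with the tape.

The only idle glues not interior to the core are outer rungs facing the scaffold. A tile matching such a rung matches no scaffold glue facing that cell, so it binds with strength at most 20. Lemma 1 therefore applies. ∎

**Theorem 1(a).** *The tile set uniquely assembles every bridgeless shape $Y$ with $O(K(Y)+h(Y))$ temperatures, each at most 38.*

*Proof.* Let $\pi$ be a shortest program for $Y$, and use the following sequence.

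1. Apply $\langle27,26\rangle$, and write $\hat\pi$ using Lemma 2.
2. Repeat $\langle21,20,26,28,27,26\rangle$ exactly $m$ times.
3. Apply $\langle30,38\rangle$.

Its length is $6|\pi|+6m+10$, and $m\le h(Y)$. Each repetition in step 2 adds one level by Lemma 5 and appends a 0 by Lemma 2. Temperature 30 then closes the tape. It remains to analyze temperature 38.

*The tiles on $Y$ are 38-stable.* All horizontal edges and rungs of $Y$ are bonds of strength at least 19. Any cut of $Y$ contains at least two edges of its adjacency graph. If none of its edges is an omitted vertical edge, it contains two such bonds. An omitted vertical edge is interior to an overlap. The horizontal edges and two rungs of that overlap form a cycle through both of its ends, so again the cut contains two such bonds.

*Everything else can be removed.* Treat the rows from the outermost level inward, with row 1 before row 0. When a row's turn comes, a printed cell outside $Y$ has at most two remaining bonds apart from the tie. This is because its outer rung, if any, is gone, and it has an inner rung only if it ends its row.

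Each of these two bonds has strength 16 or 20, and they are not both 20. For if the incoming edge has strength 20, the cell carries an outer rung of the east mast, and its outgoing edge has strength 16. The cell is thus held with strength at most $16+20+1<38$. After these removals the tape hangs by $\ell_{30}$ alone, and is removed too. So the core is $Y$.

*Nothing attaches.* Idle glues of the tape lie within the 38-stable closed tape. The other idle glues are old instruction glues. They match only scaffold tiles, which find no other support at a plate cell. By Lemma 1, every run ends with the tiles on $Y$. ∎

## 5 Adding Scale

At scale $c$, the construction above uses one cycle for each level. A row of $X^c$ is wide enough to carry the contents of $c$ rows of blocks, however. We use this to build $c^2$ levels per cycle.

**Theorem 1(b).** *After adding finitely many tile types, the tile set also uniquely assembles $X^c$, for every $X$ and $c\ge2$, with $O(K(X^c)+h(X)/c)$ temperatures, each at most 38.*

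*Proof.* Let $Y=X^c$. The bound reads $O(K(Y)+h(Y)/c^2)$. We may therefore take $c$ to be the largest integer for which $Y$ is a $c$-scaling, which $F$ can compute from $Y$. If $c<38$, part (a) suffices. Otherwise $F$ uses the following plate.

**Layout.** Place $Y$ as before, and extend its grid of blocks to the whole plane. The *first* and *last rows* of a block are those of level $\equiv1$ and $\equiv0\pmod c$. Its *first* and *last columns* are $x\equiv0$ and $x\equiv1\pmod c$, in the order in which a westward row meets them.

Let $m$ be the least integer $\equiv2\pmod{c^2}$ that is at least every level of $Y$, and put $w=n+m+2c$. The row lengths, directions and masts are as before. Rows of level 1 or of level $\equiv2\pmod{c^2}$ are *written*. The other rows are *automatic*. They form *slabs* of $c^2-1$ rows, and the outermost row of a slab is called *final*.

**Written rows.** These are built as in Section 4, with two changes.

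First, their rungs in $Y$ are the vertical edges of $Y$ in the first and last columns of blocks. The paths of Lemma 4 can then be taken within written rows, since no three consecutive cells have rungs.

Second, in a written row of level at least 2, the outer rung of the east mast has strength 20, and the label of every outer glue includes a *record*. The record in column $x$ consists of:

- whether $x$ is 0, a first column, a last column, or none of these;
- a *color* bit, saying whether the cell lies in $Y$;
- a *queue* bit;
- a *tag*, saying whether the row of level $w+1-x$ is first, last or final.

The $c$ queue bits in a block are the colors of the next $c$ blocks, going outward, in the column of blocks immediately to its west. The nearest of these colors is stored in the last column, and the others follow eastward. Records take finitely many values, so the set of plate tiles remains finite.

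**Automatic rows.** An automatic tile has as inputs the record on its inner side and a message from the east. Thus an old instruction glue that carries a record now serves as an input to the next row. Messages, and the records passed between automatic rows, use new glue labels.

The easternmost cell of an automatic row attaches by its strength-20 rung alone. It lies in column $w+1-\delta$, where $\delta$ is the level, so its record holds the tag of its own row. This tag is passed west in the messages. The second cell is also told that it is second.

Records are copied outward unchanged, except in a first row. There each cell sends its old queue bit west and adopts the bit arriving from the east. A cell in a first column instead sets its queue bit to 0 and takes the arriving bit as its color. It sends this color west through the rest of its block. The easternmost cell acts as if it had received zeros, and column 0 ignores the queue.

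So each first row moves every queue one step west, and the bit leaving a queue becomes the color of the next block. A slab contains exactly $c$ first rows. All rows start east of column $n+2c$, where every queue bit and color is 0. Hence each automatic cell knows whether it lies in $Y$, and where it lies in its block.

From this information it sets the strengths of its outputs.

- **West edge.** There is none in column 0. Elsewhere its strength is 19 if the cell is not in a last column and lies in $Y$ or in a first row. Otherwise it is 16.
- **Outer edge at the masts.** It is 16 in column 0 and absent at the easternmost cell. At the second cell it is 20, or 16 in a final row.
- **Other outer edges in a last row.** The strength is 4 in a first column and 1 elsewhere.
- **All remaining outer edges.** The strength is 19 for a cell of $Y$ in a first or last column. Otherwise it is 4, except that in a final row these edges are omitted.

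The outer glues of a final row are generic, and are exactly the rungs that the next written row expects.

Property $(*)$ holds for automatic cells. The easternmost cell has the single input 20, and column 0 has $16+16$. Any other cell of a first row has $16+4$ or $19+1$. Every remaining cell has at least $16+4$, with each input at most 19. Outside $Y$ and column 0, the inputs total exactly 20.

**Cycles.** Let $F(\hat\pi0^{i-1})$ deliver the instruction glues of the $i$th written level, with the box reaching that level. The proof of Lemma 5 carries over.

At temperature 21, the glues facing any empty cell of the box still total at most 20. At temperature 20, the pending slabs and the written rows grow. An automatic tile needs a record, and records face no written cell. A written tile needs its key as an input, and such a glue faces no automatic cell. Both kinds need all their inputs and are determined by them. Every row is again a path of bonds of strength at least 16, joined to the previous row at both ends. So temperature 26 removes just the scaffold.

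There are at most $3+h(Y)/c^2$ written levels. We use the sequence of Section 4.3 with this many repetitions in step 2.

**The last phase.** In a block of $Y$, all horizontal edges and the vertical edges of both side columns have strength at least 19. So the block is 38-stable by (F2). Adjacent blocks of $Y$ are joined by $c\ge38$ bonds, or by two rungs if they meet between rows 0 and 1. By (F1), the tiles on $Y$ are 38-stable.

Remove the other cells level by level as before, treating each automatic row from west to east. Written rows are handled as in Section 4.3. An automatic cell in column 0 is held with strength 32.

Any other automatic cell outside $Y$ is held by its inputs, which total 20, and by its outputs to $Y$. A west output to $Y$ has strength 16 and occurs only in a last column. An outer output to $Y$ has strength 4 in a first column and 1 elsewhere. So the total is at most 37.

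The tape is removed as before, and there are no new kinds of idle glue. Lemma 1 completes the proof. ∎

## 6 A Matching Lower Bound

The idea is to reconstruct a shape from a short record of what happens at the boundary of its bounding box. The reconstruction always halts, so we can diagonalize against it. Listing the boundary events in order would cost an extra logarithmic factor, which we avoid by using planarity.

Let $B$ be an $L\times L$ square of cells, with $L\ge2$. Its *inner rim* is the set of cells of $B$ adjacent to the outside. Its *outer rim* is the set of outside cells adjacent to $B$.

**Lemma 6.** *Consider a system with $t$ tile types whose seed lies in $B$ and whose phases always end. From any assembly reached at the start of a phase, the phase has a run with the following property. The final contents of $B$ can be computed from its initial contents, the tile set, the seed's position, the temperature, and a record of $O(L\log(2t))$ bits. The decoding algorithm halts on all inputs.*

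*Proof.* Let $\tau$ be the temperature. The run first makes removals until the $\tau$-core $\gamma$ remains. It then attaches tiles in rounds. Odd rounds attach tiles outside $B$ until none can attach there. Even rounds do the same inside $B$, always making the lexicographically first possible move. Attachments preserve stability, so this is a complete run of the phase.

*Removals.* Record the contents of $\gamma$ on the outer rim. The decoder repeatedly deletes a nonempty set of non-seed tiles in $B$ whose bonds to the other tiles of $B$ and to this rim total less than $\tau$. This amounts to making removals in the assembly formed by $\gamma$ and the current contents of $B$.

By (F3), no tile of $\gamma$ is deleted. As long as other tiles remain, that assembly is unstable, by the maximality of $\gamma$. The seedless side of a weak cut then misses $\gamma$, and so lies in $B$. Hence the decoder ends with exactly the part of $\gamma$ in $B$.

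*Attachments.* To replay the even rounds, the decoder needs only the type and the round number of each new tile on the outer rim. The types take $O(L\log(2t))$ bits. We show that the round numbers take $O(L)$ bits.

A tile placed in round $r\ge3$ could not attach at the end of round $r-2$. So one of its neighbors was placed after that time and before the tile itself. Choose such a neighbor as its *parent*. The parent was placed either in round $r$ on the same side of the boundary of $B$, or in round $r-1$ on the other side.

Delete the parent links that cross the boundary. The tiles of rounds 3 and later then fall into disjoint connected trees. Each tree lies on one side and belongs to one round. Its root is a rim cell whose parent is a cell of the other rim, from the preceding round.

By planarity, two disjoint connected sets on the same side cannot meet that side's rim in alternating positions. So the trees induce a noncrossing partition of their cells on each rim. A cyclically ordered set of $M$ points has at most $4^M$ noncrossing partitions.

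Record these two partitions. For each rim cell, also record whether it is empty, belongs to $\gamma$, or was filled in round 1, in round 2, or later. For each root, record that it is a root and the direction of its parent. All this takes $O(L)$ bits. It determines every round number on the rims, since the round of a tree is one more than the round of its root's parent.

The decoder rejects malformed records. Otherwise it replays boundedly many rounds in the finite set $B$, so it always halts. ∎

**Proof of Theorem 2.** Let $\mathcal S_N$ be the family of subsets of $[1,N]^2$ that contain the first column and all odd rows. Each is a shape with an $N\times N$ bounding box. There are $(N-1)\lfloor N/2\rfloor\ge N^2/4$ optional cells, so $|\mathcal S_N|\ge2^{N^2/4}$.

Suppose a system uniquely assembles $X^c$ for some $X\in\mathcal S_N$. Let $B$ be the bounding box of $X^c$, and apply Lemma 6 to each phase in turn. The resulting run ends in $X^c$, as every run does.

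Given $N$, we can therefore recover $X$ from $c$, $k$, the tile set with its strengths, the seed and its position, the $k$ temperatures, and the $k$ records. For an absolute constant $C_0$, this description has at most
$$C_0\bigl((t+k)\log(2tR)+kcN\log(2t)\bigr)$$
bits. It is decoded by one fixed algorithm that always halts.

Fewer than $2^{N^2/4}$ strings have length at most $N^2/4-1$. Let $X_N$ be the first member of $\mathcal S_N$ that is not decoded from any of them. It is computable from $N$. Every description of $X_N$, whatever the system and the scale, has more than $N^2/4-1\ge N^2/8$ bits. This proves the inequality with $\varepsilon=1/(8C_0)$.

Now fix the tile set, and let $g$ be its largest strength. Every phase at a temperature above $4g$ ends with the seed alone, so we may assume $R=4g+1$. With $t$ and $R$ constant, the inequality gives $k=\Omega(N/c)$. ∎

**Proof of Corollary 1.** (a) The upper bound is Theorem 1(b). The class contains $X_N$, since $K(X_N^c)=O(\log(cN))$. This gives the lower bound $\Omega(N/c)$.

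The class also contains the $2^{\lfloor\kappa/4\rfloor}$ members of $\mathcal S_N$ that use only the first $\lfloor\kappa/4\rfloor$ optional cells. With temperatures capped as above, a fixed tile set has only $2^{O(k)}$ choices of a seed and a sequence of length at most $k$. This gives the lower bound $\Omega(\kappa)$.

(b) The stated scale $c$ can be computed from the length and output of a shortest program for $X$. Hence $K(X^c)\le K(X)+O(1)$, and also $h(X)/c\le K(X)$. Theorem 1(b) gives the first claim. The second follows from Theorem 2 and $K(X_N)=O(\log N)$. ∎

## 7 Future Work

Our bounds match in terms of the bounding box. In terms of the number of cells, Theorem 2 gives only $\Omega(\sqrt{|X|})$, and it would be interesting to know whether $O(K(X)+\sqrt{|X|})$ temperatures always suffice at scale 2. A second problem is to characterize the families of shapes with bridges that one tile set can build without scaling. Third, our final assemblies leave some adjacent tiles unbonded, and we do not know whether full connectivity is possible at scale 2. Finally, our analysis is for the seeded model, in which tiles attach singly and detached pieces are discarded. It remains open whether the same tradeoff holds in the multiple tile model considered in [1, 6].
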